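\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}
\newcommand{\dcon}{/\!\!/}
\newcommand{\del}{\!\setminus\!}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\title[Spanning geometries and uniform minors]{Matroids with a Spanning Projective Geometry and No Large Uniform Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\ge 2$ be an integer. We show that every matroid with a spanning projective geometry over $\GF(q)$ and no $U_{s,2s}$-minor is within $O(s^5\log^2 s)$ elementary lifts and projections of a matroid representable over a field of order less than $2s$. This removes from a theorem of Geelen and Nelson the need to exclude geometries over larger fields, and proves their structure conjecture for these matroids. If $\PG(n-1,q')$ is also excluded for all $q'>q$, we bound the distance to a $\GF(q)$-representable matroid by $2n\log_q(2s)+O(s^5\log^2s)$; the linear dependence on $n$ is best possible. Finally, we show that the structure conjecture is false in general.
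\end{abstract}
\maketitle

\section{Introduction}

In~\cite{GN}, Geelen and Nelson describe the matroids that omit a fixed uniform minor and are spanned by a clique or by a projective geometry. We strengthen their theorem on projective geometries, and we settle the structure conjecture stated alongside it. The conjecture holds, with a polynomial bound, for matroids spanned by a projective geometry, but it fails in general.

For an element $e$ of a matroid $L$, we call $L/e$ an \emph{elementary projection} of $L\del e$, and $L\del e$ an \emph{elementary lift} of $L/e$. We write $\dist(M,N)$ for the least number of these operations that transforms $M$ into $N$. The following is~\cite[Theorem 1.1]{GN}.

\begin{theorem}[Geelen, Nelson]\label{old}
Given integers $s,n\ge2$, there is an integer $k$ with the following property. If a rank-$r$ matroid $M$ has a $\PG(r-1,q)$-restriction, no $U_{s,2s}$-minor, and no $\PG(n-1,q')$-minor with $q'>q$, then $\dist(M,N)\le k$ for some $\GF(q)$-representable matroid $N$.
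\end{theorem}

The proof relies on the density results of~\cite{Nelson}, and no explicit value of $k$ is given. Moreover, the theorem says nothing about $M$ once a large geometry over a larger field is present. It cannot simply be applied again over that field, because the new geometry may have rank much larger than $s$ and much smaller than $r$. Our main result needs only the uniform matroid to be excluded.

\begin{theorem}\label{main}
Let $r\ge s\ge2$ be integers, and let $M$ be a rank-$r$ matroid with a $\PG(r-1,q)$-restriction and no $U_{s,2s}$-minor. Then there is an extension field $\bK$ of $\GF(q)$, over which $U_{s,2s}$ is not representable, and a $\bK$-representable matroid $N$ such that
\[\dist(M,N)\le 30\,s^5\log_2^2(2s).\]
\end{theorem}

Here $|\bK|<2s$, since $U_{s,2s}$ is representable over every field with at least $2s$ elements. The assumption $r\ge s$ is harmless, as $M$ is at distance $r$ from a matroid of rank zero. Our second result makes Theorem~\ref{old} quantitative.

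\begin{theorem}\label{linear}
In Theorem~\ref{old}, the matroid $N$ can be chosen so that $\si(N)\cong\PG(r-1,q)$ and
\[\dist(M,N)\le 2n\log_q(2s)+64\,s^5\log_2^2(2s).\]
\end{theorem}

We show in Section~\ref{lower} that this is tight up to an absolute constant factor whenever $q$ is prime, $s\ge q^2$, and $n$ is large compared with $s$. We also show that the bound in Theorem~\ref{main} cannot be lowered below $s/2-O(\log s)$. We do not determine its exact order.

The closest subsequent work that we know of is by Ge~\cite{Ge}, who uses~\cite[Lemma 7.2]{GN} to show that a matroid of large rank with no $U_{s,2s}$-minor has a large flat representable over a field of order less than $2s$. Theorem~\ref{main} has a stronger hypothesis, but describes the whole matroid. Our step from local to global information, Lemma~\ref{coordinates}, is in the spirit of the theorem of Geelen and Kapadia~\cite{GKap} that a vertically $4$-connected matroid with a modular $\PG(2,\bK)$-restriction is $\bK$-representable. We use neither that theorem nor any density theorem.

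\subsection*{Structure Theory}
A matroid is \emph{vertically $k$-connected} if every partition $(A,A')$ of its ground set with $\lambda(A)<k-1$ has a spanning side. A matroid is \emph{framed} by a basis $B$ if every element lies in the closure of at most two elements of $B$, and the restrictions of such matroids are the \emph{frame matroids}. They form a minor-closed class. Following Geelen, Gerards and Whittle~\cite{GGW}, Geelen and Nelson~\cite[Conjecture 1.7]{GN} propose the following.

\begin{conjecture}\label{conj}
Given $s\ge4$, there is an integer $k$ such that each vertically $k$-connected matroid with no $U_{s,2s}$-minor is within distance $k$ of a frame matroid, the dual of a frame matroid, or a matroid representable over a field over which $U_{s,2s}$ is not representable.
\end{conjecture}

A matroid spanned by a projective geometry is vertically $k$-connected for all $k$, and Theorem~\ref{main} proves the conjecture for these matroids. However, connectivity alone is not enough.

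\begin{theorem}\label{counter}
For all integers $k\ge1$ and $b\ge7$, there is a vertically $k$-connected matroid $M$ with no $U_{4,8}$-minor such that every matroid within distance $k$ of $M$ has both a $U_{2,b}$-minor and a $U_{b-2,b}$-minor.
\end{theorem}

The matroid $U_{b-2,b}$ is not frame (see Lemma~\ref{frame}), and $U_{2,b}$ is representable only over fields with at least $b-1$ elements. Taking $b=2s+1$ thus refutes Conjecture~\ref{conj} for every $s\ge4$. Grace and van Zwam~\cite{GvZ} earlier refuted the analogous statement from~\cite{GGW} for represented matroids. Their examples are ternary, and so satisfy Conjecture~\ref{conj}, but we borrow their idea of attaching gadgets to a graph of large girth and then dualising.

We do not know whether Conjecture~\ref{conj} holds for matroids spanned by a clique. For these we prove only that the constant in~\cite[Theorem 1.2]{GN} must be exponential in $n$, in contrast with Theorem~\ref{linear}.

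Undefined notation follows Oxley~\cite{Oxley}.

\section{Quotients}

A matroid $Q$ is a \emph{quotient} of a matroid $N$ on the same ground set if every flat of $Q$ is a flat of $N$. Equivalently, $\cl_N(X)\subseteq\cl_Q(X)$ for all $X$; equivalently, $r_N-r_Q$ is nondecreasing. In this case $\dist(N,Q)=r(N)-r(Q)$; see~\cite[Section 7.3]{Oxley}. The monotonicity of $r_N-r_Q$ gives
\begin{equation}\label{drop}
r_Q(X\cup Y)-r_Q(Y)\ \ge\ r_N(X\cup Y)-r_N(Y)-\bigl(r(N)-r(Q)\bigr).
\end{equation}
As in~\cite{GN}, we write $M\dcon C$ for the matroid obtained from $M$ by contracting $C$ and retaining its elements as loops. It is a quotient of $M$ at distance $r_M(C)$, and each of its simple minors is a minor of $M$.

A set $Z$ is \emph{independent over} $X$ if $r(X\cup Z)=r(X)+|Z|$. We use the following fact repeatedly. If $Z$ is independent over $X$ and $A\subseteq\cl(X)$, then
\begin{equation}\label{skew}
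\cl(A\cup Z)\cap\cl(X)=\cl(A).
\end{equation}
Indeed, for $e$ in the left side, $r(A\cup\{e\})+|Z|=r(A\cup Z)=r(A)+|Z|$.

The next two lemmas are needed only for the examples.

\begin{lemma}\label{stack}
If $M$ has a minor that is the direct sum of $k+1$ copies of a matroid $H$, then every matroid within distance $k$ of $M$ has an $H$-minor.
\end{lemma}
\begin{proof}
Let the direct sum be a restriction of $M/X_0$, with summands on $X_1,\dotsc,X_{k+1}$. For a matroid $N$ on $E(M)$, set $N_i=(N/(X_0\cup\dotsb\cup X_{i-1}))|X_i$. Thus $M_i\cong H$ for each $i$. If $L$ is a matroid on $E(M)\cup\{e\}$, then $(L\del e)_i=(L/e)_i$ unless $e$ is spanned by $X_0\cup\dotsb\cup X_i$ but not by $X_0\cup\dotsb\cup X_{i-1}$. So each lift or projection changes at most one of the $k+1$ minors.
\end{proof}

\begin{lemma}\label{frame}
A frame matroid $N$ of positive rank has a cocircuit of size at most $2|N|/r(N)$. In particular, $U_{4,8}$, $\PG(3,2)$ and $U_{b-2,b}$ for $b\ge7$ are not frame matroids.
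\end{lemma}
\begin{proof}
Let $N$ be a restriction of a matroid framed by $B$. For $x\in B$, consider the set of elements of $N$ not spanned by $B-\{x\}$. At least $r(N)$ of these sets are nonempty, each nonempty one contains a cocircuit, and each element lies in at most two of them.
\end{proof}

\section{Spaces}

Let $\bK$ be a finite field. A \emph{$\bK$-space} in a matroid $M$ is a set $W\subseteq E(M)$, equipped with the structure of a vector space over $\bK$, such that $H\cap W$ is a subspace for every flat $H$ of $M$. The subspaces $H\cap W$ are \emph{closed}. Spaces are essentially the projectivisations of $q$-matroids~\cite{Jany}, although we need nothing from that theory.

The \emph{nullity} of $W$ is $\nu(W)=\dim W-r_M(W)$. We say that $W$ is \emph{free} if $\nu(W)=0$, and \emph{loopless} if $0$ is its only loop. The following facts are immediate.
\begin{itemize}
\item A $\bK$-space in $M$ is a $\bK$-space in each $M\dcon C$. Its subspaces are $\bK$-spaces of no greater nullity.
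\item Let $A$ be a subspace of $W$, and let $W/A$ denote any complement of $A$ in $W$. In $M\dcon A$, each vector of $W$ has the same closure as its component in $W/A$. The space $W/A$ has nullity $\nu(W)-\nu(A)$ there, and is loopless if $A$ is closed.
\item The linear span of $n$ elements of $W$ that are independent in $M$ is free, and simplifies to $\PG(n-1,\bK)$. Hence, if $r_M(W)\ge s$ and $M$ has no $U_{s,2s}$-minor, then $U_{s,2s}$ is not $\bK$-representable and $|\bK|<2s$.
\end{itemize}

We first give two ways to find a uniform minor. The greedy choice in the first is the one used for covering numbers in~\cite{GKab} and~\cite[Lemma 2.1]{GN}.

\begin{lemma}\label{points}
Let $s\ge2$, let $P_1,\dotsc,P_s$ be subspaces of a space in $M$, and let $X_0,C_1,\dotsc,C_s\subseteq E(M)$. Set $X_i=X_{i-1}\cup C_i\cup P_i$. If each $P_i$ has at least $4^s$ vectors, and is loopless of rank one in $M\dcon(X_{i-1}\cup C_i)$, then $M$ has a $U_{s,2s}$-minor.
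\end{lemma}
\begin{proof}
We may assume that each $C_i$ is independent over $X_{i-1}$. Then $W=P_1+\dotsb+P_s$ has rank $s$ in $N=M\dcon(X_0\cup C_1\cup\dotsb\cup C_s)$. Let $H$ be a flat of $N$ not containing $W$, and let $i$ be least with $P_i\not\subseteq H$. Then $H$ contains $X_{i-1}\cup C_i$, so $H\cap P_i=\{0\}$. Hence $|H\cap W|\le4^{-s}|W|$.

Choose $x_1,\dotsc,x_{2s}\in W$ in turn so that $x_{i+1}$ avoids every flat of $N$ spanned by $\min(i,s-1)$ earlier choices. This is possible because there are at most $\binom{2s-1}{s-1}<4^s$ such flats. The chosen elements form a $U_{s,2s}$-restriction of $N$.
\end{proof}

\begin{lemma}\label{girth}
Let $s\ge2$, and let $W$ be a space in $M$ with $\nu(W)\ge s$. If every subspace of dimension at most $2s$ is free, then $M$ has a $U_{s,2s}$-minor.
\end{lemma}
\begin{proof}
Passing to a subspace, we may assume that $\nu(W)=s$. Then $\dim W\ge3s$. Choose linear functionals $f_1,\dotsc,f_{2s}$ on $W$ independently and uniformly at random. They are linearly dependent with probability less than $2^{2s-\dim W}\le\frac14$. For $I\subseteq\{1,\dotsc,2s\}$, let $W_I=\bigcap_{i\in I}\ker f_i$.

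Suppose that $1\le|I|\le s$, and let $i=\max I$ and $I'=I-\{i\}$. The space $W_{I'}$ has codimension less than $s$, so is not free. Choose a minimal non-free subspace $Z$ of $W_{I'}$, depending only on the functionals indexed by $I'$. As $\dim Z>2s$, the probability that $f_i$ vanishes on $Z$ is at most $2^{-2s-1}$. If it does not vanish, then $Z\cap\ker f_i$ is free of dimension $\dim Z-1$, and so spans $Z$ in $M$. Since $W_{I'}=W_I+Z$, it follows that $W_I$ spans $W_{I'}$ in $M$.

There are fewer than $4^s$ such sets $I$. We can therefore choose linearly independent $f_i$ so that $W_I$ spans $W$ in $M$, and hence is free, whenever $|I|=s$. Let $A=\bigcap_i\ker f_i$, and take $x_1,\dotsc,x_{2s}\in W$ with $f_i(x_l)=\delta_{il}$. In $M\dcon A$, the space $W$ has rank $s$ and is spanned by any $s$ of the $x_l$.
\end{proof}

Next we show that large nullity gives either a large point or a larger field. We use the classical theorem that normal spreads are Desarguesian~\cite{BC}; see also~\cite{LV}.

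\begin{theorem}\label{spread}
Let $a\ge3$, and let $\mathcal S$ be a family of $d$-dimensional subspaces of $\bK^{ad}$ that partitions the nonzero vectors. Suppose that the sum of any two members of $\mathcal S$ is a union of members. Then the scalar multiplication extends to a degree-$d$ extension $\bK'$ of $\bK$ so that $\mathcal S$ is the family of one-dimensional $\bK'$-subspaces.
\end{theorem}

\begin{lemma}\label{flag}
Let $b\ge2$ and $a_2,\dotsc,a_{b-1}\ge3$ be integers, and let $W$ be a loopless $\bK$-space in $M$ with
\[\nu(W)>\sum_{d=2}^{b-1}(d-1)(a_d-1).\]
Then there is a set $A\subseteq W$ and a subspace $W'$ of $W$ such that, in $M\dcon A$, the space $W'$ is loopless and spans $W$, and either
\begin{itemize}
\item $W'$ has rank one and dimension at least $b$, or
\item for some $2\le d<b$, the scalar multiplication of $W'$ extends to a degree-$d$ extension $\bK'$ of $\bK$, making $W'$ a free $\bK'$-space of dimension $a_d$.
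\end{itemize}
\end{lemma}
\begin{proof}
It suffices to find $A$ and $W'$ without requiring that $W'$ spans $W$, since we can then add to $A$ a basis of $W$ over $A\cup W'$.

Let $A_0=\{0\}$. For $1\le i\le r_M(W)$, let $A_i$ have minimum dimension among the closed rank-$i$ subspaces containing $A_{i-1}$. Set $d_i=\dim A_i-\dim A_{i-1}$, so that $\sum_i(d_i-1)=\nu(W)$. If some $d_i\ge b$, then $A_{i-1}$ and $A_i/A_{i-1}$ give the first outcome. So suppose that every $d_i<b$.

If $B\subsetneq B'$ are closed subspaces containing $A_{i-1}$, then
\begin{equation}\label{gap}
\dim B'-\dim B\ge d_i.
\end{equation}
To see this, take $x\in B'-B$. The subspace $\cl(A_{i-1}\cup\{x\})\cap W$ lies in $B'$, meets $B$ in $A_{i-1}$, and has dimension at least $\dim A_{i-1}+d_i$.

In particular $d_1\le d_2\le\dotsb$. By the hypothesis on $\nu(W)$, there are $d\ge2$ and $i\ge0$ with $d_{i+1}=\dotsb=d_{i+a}=d$, where $a=a_d$. In $M\dcon A_i$, the space $W'=A_{i+a}/A_i$ is loopless, with rank $a$ and dimension $ad$. By~\eqref{gap}, each closed rank-$t$ subspace of $W'$ has dimension at least $td$ and codimension at least $(a-t)d$, so has dimension exactly $td$. The closed rank-one subspaces thus satisfy the hypothesis of Theorem~\ref{spread}. Every closed subspace is a union of these, so is a $\bK'$-subspace. This is the second outcome.
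\end{proof}

\section{Coordinates}

Fix an integer $s\ge2$ and a finite field $\bF$ for this section and the next. An $\bF$-space $V$ in $M$ is \emph{tame} if it spans $M$, has nullity less than $s$, and each element of $M$ is spanned by at most $2s$ vectors of $V$. The choice of $C$ in the next lemma comes from the proof of~\cite[Lemma 7.2]{GN}.

\begin{lemma}\label{tame}
Let $V$ be an $\bF$-space in $M$.
\begin{enumerate}
\item If $V$ is free and spanning, and $M$ has no $U_{s,2s}$-minor, then $V$ is tame in $M\dcon C$ for some set $C$ with $|C|<s$.
\item If $V$ is tame, and $H$ is a flat spanned by a subset of $V$, then $V/(H\cap V)$ is tame in $M\dcon H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $C$ be a maximal independent set such that every subspace of $V$ of dimension at most $2s$ is free in $M\dcon C$. There $V$ has nullity $|C|$, so $|C|<s$ by Lemma~\ref{girth}. By maximality, each nonloop of $M\dcon C$ is spanned by one of these subspaces. Part (2) follows from the facts listed above about complements.
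\end{proof}

Let $V$ be a tame $\bF$-space in $M$, and let $\bK$ be a finite extension of $\bF$. A \emph{$\bK$-pair} $(C,W)$ consists of a set $C\subseteq E(M)$ and a subspace $W$ of $V$, together with an extension of the scalar multiplication of $W$ to $\bK$, such that
\begin{itemize}
\item $W$ is a loopless $\bK$-space in $M\dcon C$, and
\item $\cl_M(C\cup W)$ is spanned by a subset of $V$.
\end{itemize}
For such a pair, $\dim W$ and $\nu(W)$ are taken over $\bK$ and in $M\dcon C$. The pair is \emph{saturated} if, for each set $Z$ of at most $2s$ vectors of $V$ that is independent over $C\cup W$, and each $e\in\cl_M(C\cup Z\cup W)$, there is some $w\in W$ with $e\in\cl_M(C\cup Z\cup\{w\})$.

A \emph{$\bK$-model} of $M\dcon C$ is a function $v\colon E(M)\to\bK\otimes_{\bF}U_0$, for some subspace $U_0$ of $V$, such that $v$ is the identity on $U_0$ and $M\dcon C$ is a quotient of the matroid $N$ represented by $v$. Its \emph{excess} is $r(N)-r(M\dcon C)$.

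The next lemma is the main step. We move an element into $W$ by contracting a few vectors, read off its coordinates there, and use~\eqref{skew} to undo the contraction.

\begin{lemma}\label{coordinates}
Let $V$ be a tame $\bF$-space in $M$, let $\bK$ be an extension of $\bF$ of degree $j\le s$, and let $(C,W)$ be a saturated $\bK$-pair with $\nu(W)=\nu$. If $\dim W\ge2\nu+9s$, then $M\dcon C$ has a $\bK$-model of excess less than $\nu+s$.
\end{lemma}
\begin{proof}
Let $E=E(M)$, and let $V'$ be a complement of $V\cap\cl_M(C\cup W)$ in $V$. From now on, rank, closure and independence refer to $M\dcon C$. Set
\[U=W\oplus V'\subseteq V\qquad\text{and}\qquad\widetilde U=W\oplus(\bK\otimes_{\bF}V'),\]
and regard $U$ as a subset of $\widetilde U$. Note that $\widetilde U=\bK\otimes_{\bF}U_0$, where $U_0$ is the sum of $V'$ and the $\bF$-span of a $\bK$-basis of $W$. The set $U$ spans $M\dcon C$, and Lemma~\ref{tame}(2) gives
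\begin{equation}\label{excess}
\dim_{\bK}\widetilde U-r(E)<\nu+s.
\end{equation}
Put $v(u)=u$ for $u\in U$. We will extend $v$ to $E$, and we write $\spn{Y}$ for the $\bK$-span of $v(Y)$ in $\widetilde U$.

\begin{claim}\label{c1}
If $Y\subseteq U$, then $\spn Y\cap U\subseteq\cl(Y)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $H=\cl(Y)$. Then $H\cap U$ is an $\bF$-subspace and $H\cap W$ is a $\bK$-subspace. Choose $y_1,\dotsc,y_t\in H\cap U$ whose $V'$-components form a basis for the projection of $H\cap U$ to $V'$. Each $u\in\spn Y$ has the form $w+\sum_ia_iy_i$ with $w\in H\cap W$ and $a_i\in\bK$. If $u\in U$, then comparing components in $\bK\otimes V'$ shows that every $a_i$ is in $\bF$. So $u\in H$.
\end{proof}

\begin{claim}\label{c2}
Each $e\in E-U$ can be assigned a vector $v(e)\in\widetilde U$ with the following property. For each $Y\subseteq E$ with $r(W\cup Y)-r(Y)>6s$, there is a vector $y\in W$ and a set $Z\subseteq U$, independent over $Y$, such that
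\[v(e)-y\in\spn Z\qquad\text{and}\qquad\cl(Z\cup\{e\})=\cl(Z\cup\{y\}).\]
\end{claim}
\begin{proof}[Proof of claim]
If $e$ is a loop, take $v(e)=y=0$ and $Z=\varnothing$. Otherwise, tameness gives $u_1,\dotsc,u_d\in V'$, independent over $W$ and with $d\le2s$, that together with $W$ span $e$. By saturation there is some $w_0\in W$ such that $S=\{w_0,u_1,\dotsc,u_d\}$ spans $e$. Let $T=\cl(\{w_0\})\cap W$.

We choose $w_1,\dotsc,w_d\in W$, independent over $\{w_0\}$, so that
\begin{equation}\label{thin}
\cl(\{w_0,\dotsc,w_i\})\cap W=T+\spn{\{w_1,\dotsc,w_i\}}\qquad(0\le i\le d).
\end{equation}
Suppose that $w_1,\dotsc,w_{i-1}$ are chosen, and let $A=\cl(\{w_0,\dotsc,w_{i-1}\})\cap W$. After contracting $A$, the space $W/A$ is loopless, with nullity at most $\nu$ and rank at least $\dim W-\nu-2s>\nu$. The closed rank-one subspaces through the elements of a matroid basis of $W/A$ have a direct sum, so one of them has dimension one. Let $w_i$ be a nonzero vector in it.

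Set $Z_0=\{u_i-w_i:1\le i\le d\}$. This set is independent over $W$, and also over $S$. By saturation, $e\in\cl(Z_0\cup\{w'\})$ for some $w'\in W$. Since $e$ is a nonloop of $\cl(S)$, we have $e\notin\cl(Z_0)$ by~\eqref{skew}. Hence
\[w'\in\cl(Z_0\cup\{e\})\subseteq\cl(Z_0\cup\{w_0,\dotsc,w_d\}).\]
Applying~\eqref{skew} with $X=W$, and then~\eqref{thin}, gives $w'=t+\sum_ia_iw_i$ for some $t\in T$ and $a_i\in\bK$. Define
\[v(e)=t+\sum_{i=1}^da_iu_i.\]

Now let $Y$ be as in the claim. The set $S\cup\{w_1,\dotsc,w_d\}$ has at most $4s+1$ elements, so there are $x_1,\dotsc,x_d\in W$ independent over $Y\cup S\cup\{w_1,\dotsc,w_d\}$. Put
\[Z=\{u_i-x_i:1\le i\le d\}\qquad\text{and}\qquad y=t+\sum_{i=1}^da_ix_i.\]
Then $Z$ is independent over $Y\cup S$, and $v(e)-y\in\spn Z$. Also $w'-y\in\spn{Z_0\cup Z}$, so Claim~\ref{c1} gives $w'\in\cl(Z_0\cup Z\cup\{y\})$, and therefore $e\in\cl(Z_0\cup Z\cup\{y\})$. The set $Z_0$ is independent over $S\cup\{x_1,\dotsc,x_d\}$, which spans $e$, $y$ and $Z$. So $e\in\cl(Z\cup\{y\})$ by~\eqref{skew}. Finally, $e\notin\cl(Z)$ because $Z$ is independent over $S$. The claim follows by exchange.
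\end{proof}

Let $N$ be the matroid represented by $v$. By~\eqref{excess}, it remains to show that $M\dcon C$ is a quotient of $N$. Suppose not. Choose $e$ and $Y$ with $v(e)\in\spn Y$ and $e\notin\cl(Y)$, so that $(Y\cup\{e\})-U$ is as small as possible. This set is nonempty by Claim~\ref{c1}.

Each vector of $\spn{Y\cap U}$ is a $\bK$-combination of $j$ vectors in the $\bF$-span of $Y\cap U$, and this $\bF$-span lies in $\cl(Y)$. We may therefore assume that $|Y\cap U|\le j$.

\begin{claim}\label{c3}
$r(W\cup Y\cup\{e\})-r(Y\cup\{e\})>6s$.
\end{claim}
\begin{proof}[Proof of claim]
Obtain $Y'$ from $Y$ by removing one element of $Y-U$, or set $Y'=Y$ if there is none. By minimality, $(M\dcon C)|(U\cup Y')$ is a quotient of $N|(U\cup Y')$. As $U$ spans both matroids, their ranks differ by less than $\nu+s$.

Suppose that some $u\in W\cap\spn{Y'}$ is not in $\spn{Y\cap U}$. Then $u\in\cl(Y')$, and there is some $f\in Y'-U$ with $v(f)\in\spn{(Y'-\{f\})\cup\{u\}}$. Replacing $f$ by $u$ in $Y$ contradicts minimality. So $W\cap\spn{Y'}$ has dimension at most $j$, and~\eqref{drop} gives
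\[r(W\cup Y')-r(Y')\ge\dim W-j-(\nu+s-1)\ge7s+1.\]
Adding at most two elements to $Y'$ leaves at least $7s-1>6s$.
\end{proof}

Take $f\in(Y\cup\{e\})-U$. Apply Claim~\ref{c2} to the element $f$ and the set $Y\cup\{e\}$, obtaining $y$ and $Z$. If $f=e$, then $y\in\spn{Y\cup Z}$, so minimality gives $y\in\cl(Y\cup Z)$. If $f\in Y$, then $v(e)\in\spn{(Y-\{f\})\cup Z\cup\{y\}}$, so minimality gives $e\in\cl((Y-\{f\})\cup Z\cup\{y\})$. Since $\cl(Z\cup\{f\})=\cl(Z\cup\{y\})$, in both cases $e\in\cl(Y\cup Z)$. But $Z$ is independent over $Y\cup\{e\}$, so $e\in\cl(Y)$ by~\eqref{skew}, a contradiction.
\end{proof}

\section{Finding the Field}

In this section we prove Theorem~\ref{main}. Set
\[\ell=\log_2(2s),\qquad\mu_j=s^3\ell^2/j^4,\qquad m_j=\lceil24\mu_j\rceil.\]
Note that $\ell\le s$. If an extension of $\bF$ of degree $j$ has fewer than $2s$ elements, then $j<\ell$, and hence $\mu_j\ge s$.

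\begin{lemma}\label{round}
Let $V$ be a tame $\bF$-space in a matroid $M$ with no $U_{s,2s}$-minor and with $r(M)\ge m_1$. Then there is an extension $\bK$ of $\bF$ with $|\bK|<2s$, and a $\bK$-pair $(C,W)$ with $r_M(C\cup W)\le27s^4\ell^2$, such that either
\begin{enumerate}
\item $W$ has rank one in $M\dcon C$ and $|W|\ge4^s$, or
\item $(C,W)$ is saturated, $\nu(W)\le5\mu_1$, and $\dim W\ge2\nu(W)+9s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a field $\bK$ of degree $j$ over $\bF$, with $|\bK|<2s$, and a $\bK$-pair $(C,W)$ with $\dim W=m_j$. Initially $\bK=\bF$, $C=\varnothing$, and $W$ is a free subspace of $V$ of dimension $m_1$. We have $|\bF|<2s$ because $m_1\ge s$.

Suppose first that $\nu(W)\le5\mu_j$. If the pair is saturated, then (2) holds, since $m_j\ge10\mu_j+9s$. Otherwise let $Z$ and $e$ witness that it is not saturated, and replace $C$ by $C\cup Z\cup\{e\}$. The space $W$ stays loopless: no nonzero $w\in W$ is spanned by $C\cup Z$, so $w\in\cl_M(C\cup Z\cup\{e\})$ would give $e\in\cl_M(C\cup Z\cup\{w\})$. The new flat $\cl_M(C\cup W)$ is spanned by the old one and $Z$. So we again have a $\bK$-pair. This \emph{contraction step} increases $\nu(W)$ by one, and $r_M(C\cup W)$ by at most $2s$.

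Suppose now that $\nu(W)>5\mu_j$. Let $b=\lceil2s/j\rceil$. For $2\le d<b$, set $a_d=m_{jd}$ if $|\bK|^d<2s$, and $a_d=s+1$ otherwise. Since $\sum_{d\ge2}(d-1)/d^4=\zeta(3)-\zeta(4)<\frac18$, we have
\[\sum_{d=2}^{b-1}(d-1)(a_d-1)\le\frac{24\mu_j}{8}+\frac s2\Bigl(\frac{2s}j\Bigr)^2\le5\mu_j.\]
Apply Lemma~\ref{flag} in $M\dcon C$, and replace $(C,W)$ by $(C\cup A,W')$. This does not change $\cl_M(C\cup W)$. In the first outcome of that lemma, $|W'|\ge2^{jb}\ge4^s$, so (1) holds. In the second outcome we obtain a free $\bK'$-space of dimension at least $s$. Thus $|\bK'|<2s$, and the dimension is $m_{jd}$. We continue with $\bK'$ in place of $\bK$.

At most $5\mu_j+1\le6\mu_j$ contraction steps are made over the field of degree $j$, and the degree at least doubles whenever the field changes. So the process stops after at most $\frac{16}{15}\cdot6\mu_1\le7\mu_1$ contraction steps, with
\[r_M(C\cup W)\le m_1+14s\mu_1\le27s\mu_1.\qedhere\]
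\end{proof}

We can now prove a stronger version of Theorem~\ref{main}.

\begin{theorem}\label{maintech}
Let $V$ be a free spanning $\bF$-space in a matroid $M$ with no $U_{s,2s}$-minor and with $r(M)\ge s$. Then there is a set $C\subseteq E(M)$ with $r_M(C)\le28s^5\ell^2$, and an extension $\bK$ of $\bF$ over which $U_{s,2s}$ is not representable, such that $M\dcon C$ has a $\bK$-model of excess at most $6s^3\ell^2$.
\end{theorem}
\begin{proof}
If $r(M)\le28s^5\ell^2$, take $C=E(M)$, $\bK=\bF$ and $U_0=\{0\}$. So suppose that the rank is larger. By Lemma~\ref{tame}(1), there is a set $X_0$ with $|X_0|<s$ such that $V_0=V$ is tame in $M\dcon X_0$.

Let $1\le i\le s$. Suppose that $r_M(X_{i-1})\le s+27(i-1)s^4\ell^2$, and that $V_{i-1}$ is a subspace of $V$ that is tame in $M\dcon X_{i-1}$. This matroid has rank at least $m_1$, so Lemma~\ref{round} gives a $\bK$-pair $(C_i,W_i)$ in it.

If outcome (2) holds, let $C=X_{i-1}\cup C_i$. Then $r_M(C)\le28s^5\ell^2$, and Lemma~\ref{coordinates} gives a $\bK$-model of $M\dcon C$ of excess at most $5\mu_1+s\le6\mu_1$. As $W_i$ has rank at least $s$ in $M\dcon C$, the matroid $U_{s,2s}$ is not $\bK$-representable, and we are done.

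If outcome (1) holds, let $X_i=X_{i-1}\cup C_i\cup W_i$. Lemma~\ref{tame}(2) gives a subspace $V_i$ that is tame in $M\dcon X_i$, and we continue. By Lemma~\ref{points}, outcome (1) cannot hold for all $i\in\{1,\dotsc,s\}$.
\end{proof}

To derive Theorem~\ref{main}, let $\bF=\GF(q)$. Add a loop and parallel elements to $M$ so that its projective geometry becomes a free spanning space $V=\bF^r$. If $N$ is represented by the model in Theorem~\ref{maintech}, then
\[\dist(M,N)\le\dist(M,M\dcon C)+\dist(M\dcon C,N)\le28s^5\ell^2+6s^3\ell^2\le30s^5\ell^2.\]
Deleting the added elements does not increase this distance.

\section{Subfields}

We now prove Theorem~\ref{linear}. With a model available, only linear algebra is needed. We keep the notation $\bF=\GF(q)$ and $\ell=\log_2(2s)$.

\begin{theorem}\label{lineartech}
Let $s,n\ge2$, and let $V$ be a free spanning $\bF$-space in a matroid $M$ with no $U_{s,2s}$-minor and no $\PG(n-1,q')$-minor for $q'>q$. Then there is a set $D\subseteq E(M)$ with
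\[r_M(D)\le n\log_q(2s)+32s^5\ell^2\]
such that each nonloop of $M\dcon D$ is parallel to a vector of $V$.
\end{theorem}
\begin{proof}
We may assume that $r(M)\ge s$. Take $C$, $\bK$ and $v\colon E(M)\to\bK\otimes U_0$ from Theorem~\ref{maintech}. Let $j=[\bK:\bF]$, so $j<\log_q(2s)$. As before, $\spn Y$ denotes the $\bK$-span of $v(Y)$.

Let $Y\subseteq E(M)$ be maximal such that $\dim\spn Y=|Y|$ and $\spn Y\cap U_0=\{0\}$. For each element $e$, maximality gives some $u\in U_0$ with $v(e)\in\spn{Y\cup\{u\}}$, and hence $e\in\cl_M(C\cup Y\cup\{u\})$. So $D=C\cup Y$ has the required property. It remains to bound $h=|Y|$, which we may assume is positive.

Let $A$ be a maximal $\bF$-subspace of $U_0$ such that
\[\spn{Y\cup A}\cap U_0=A\qquad\text{and}\qquad\dim_{\bK}\spn{Y\cup A}=h+\dim_{\bF}A.\]
Let $t$ be the $\bK$-dimension of $(\bK\otimes U_0)/\spn{Y\cup A}$, and let $\bar U$ be the image of $U_0$ in this quotient. Then $\bar U$ spans the quotient over $\bK$, and $\dim_{\bF}\bar U=t+h$. Thus $h\le(j-1)t$.

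By the maximality of $A$, each $x\in\bar U$ satisfies $\alpha x\in\bar U$ for some $\alpha\in\bK-\bF$. There are fewer than $q^j$ choices of $\alpha$, so for one of them the $\bF$-subspace $\bar U\cap\alpha^{-1}\bar U$ has codimension less than $j$ in $\bar U$. Therefore
\[W=\bigcap_{i=0}^{j-1}\alpha^{-i}\bar U\]
has codimension less than $j^2$ in $\bar U$, and its $\bK$-span has dimension more than $t-j^2$. Moreover, $W$ is a vector space over $\bF(\alpha)$.

Identify $\bar U$ with a complement of $A$ in $U_0$. Since $v$ is a model, $W$ is an $\bF(\alpha)$-space in $M\dcon(C\cup Y\cup A)$. By~\eqref{drop}, its rank there exceeds $t-j^2-6s^3\ell^2$. This rank is less than $n$, because $|\bF(\alpha)|>q$. Hence
\[h\le(j-1)(n+j^2+6s^3\ell^2)\le n\log_q(2s)+4s^5\ell^2.\qedhere\]
\end{proof}

To derive Theorem~\ref{linear}, enlarge $M$ as before and shift its elements as in~\cite[Theorem 7.3]{GN}. That is, choose for each element $e$ a vector $u(e)\in V$ with the same closure as $e$ in $M\dcon D$, taking $u(e)=e$ when $e\in V$. The matroid $N$ represented by $u$ simplifies to $\PG(r-1,q)$, and $M\dcon D$ is a quotient of both $M$ and $N$. So $\dist(M,N)\le2r_M(D)$.

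\section{Lower Bounds}\label{lower}

\subsection*{Dependence on $n$}
Let $q$ and $j$ be primes with $q^j\le s$, let $n\ge3$, and set $t=j(n-1)-n$. Fix $\alpha\in\GF(q^j)-\GF(q)$. Let $M$ be represented over $\GF(q^j)$ by the nonzero vectors of $\GF(q)^{2t}$ together with the $t$ vectors $b_{2i-1}+\alpha b_{2i}$, where $b_1,\dotsc,b_{2t}$ is the standard basis. Since $M$ has no $U_{2,s+2}$-minor, it has no $U_{s,2s}$-minor.

The vectors of $M$ lie in a $\GF(q)$-subspace of dimension $3t$. So each rank-$n$ minor is represented within a $\GF(q)$-subspace of dimension at most $t+n$, and has fewer than $q^{j(n-1)}$ points. Thus $M$ has no $\PG(n-1,q^j)$-minor. As $q$ and $j$ are prime, no other $\PG(n-1,q')$ with $q'>q$ is $\GF(q^j)$-representable.

On the other hand, $M$ has a direct sum of $t$ copies of $U_{2,q+2}$ as a restriction. By Lemma~\ref{stack}, every $\GF(q)$-representable matroid is at distance at least
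\[t=(j-1)(n-1)-1\]
from $M$. When $s\ge q^2$, Bertrand's postulate lets us take $j\ge\frac12\lfloor\log_qs\rfloor$. This gives the tightness claimed for Theorem~\ref{linear}.

\subsection*{Dependence on $s$}
Suppose that $t\ge1$ and $2^{s-2t}>s+1$. Obtain $M$ from a binary projective geometry of rank at least $s$ by adding $2s$ points freely to each of $t$ mutually skew lines. By Lemma~\ref{stack}, $M$ is at distance at least $t$ from every matroid representable over a field of order less than $2s$.

Contracting the $t$ lines makes $M$ binary. So a $U_{s,2s}$-minor of $M$ would have a binary quotient of rank $d\ge s-2t$, all of whose cocircuits have at least $s+1$ elements. Summing the weights of the vectors in its row space gives $(2^d-1)(s+1)\le2^ds$. That is, $2^d\le s+1$, a contradiction. Hence the bound in Theorem~\ref{main} must be at least $s/2-O(\log s)$.

\subsection*{Spanning cliques}
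Let $t\ge1$ and $n+5t+2\le2^{n/2}$, and partition the coordinates of $\GF(2)^{4t}$ into $t$ blocks of size four. Let $M$ consist of the vectors of weight one or two, which form a spanning clique, together with the $5t$ other nonzero vectors supported within a block. Each rank-$n$ minor of $M$ has at most $\binom{n+5t+1}{2}+5t<2^n-1$ points. So $M$ has no rank-$n$ projective geometry minor and, being binary, no $U_{2,4}$-minor.

The blocks give a direct sum of $t$ copies of $\PG(3,2)$. By Lemmas~\ref{stack} and~\ref{frame}, $M$ is at distance at least $t$ from every frame matroid. Thus the constant in~\cite[Theorem 1.2]{GN} is $\Omega(2^{n/2})$ for every $s\ge2$.

\section{Bicircular Duals}

Finally we prove Theorem~\ref{counter}. We write $B(G)$ for the bicircular matroid of a graph $G$. It is represented over $\bR$ by assigning to each edge $xy$ a generic vector supported on $\{x,y\}$. The rank of a set of edges is the number of vertices it covers minus its number of acyclic components.

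\begin{proof}[Proof of Theorem~\ref{counter}]
By theorems of Erd\H os and Mader (see~\cite{Diestel}), there are simple graphs of arbitrarily large girth and connectivity, and large minimum degree forces a large clique minor. Choose a simple graph $G$ of girth at least $(k+1)(2k+2)$ and of connectivity at least $2k+1$. Take the connectivity large enough that deleting any $k+1$ edges leaves a connected graph with a $K_{(k+1)(b+1)}$-minor. On a shortest cycle, choose \emph{special} edges $x_0y_0,\dotsc,x_ky_k$ at pairwise distance more than $2k$ in $G$.

Define a matroid $L$ in $\bR^{V(G)}\oplus W_0\oplus\dotsb\oplus W_k$, where each $W_i$ has dimension $b-2$, as follows. Represent each non-special edge by a generic vector supported on its ends. Replace each special edge $x_iy_i$ by a set $Z_i$ of $b$ generic vectors in $\bR^{\{x_i,y_i\}}\oplus W_i$. Let $M=L^*$.

\begin{claim}
$M$ is vertically $k$-connected.
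\end{claim}
\begin{proof}[Proof of claim]
Let $G'$ be obtained from $G$ by doubling the special edges. Contracting $b-2$ elements of each $Z_i$ in $L$ gives $B(G')$, and the contracted set is independent. So $B(G')^*$ is a spanning restriction of $M$, and it suffices to show that $B(G')^*$ is vertically $k$-connected.

Let $(A,A')$ be a partition of $E(G')$ with neither side spanning in $B(G')^*$. Then both sides are dependent in $B(G')$. Let $T$ be the set of vertices meeting both sides. The value $\lambda(A)$ is $|T|$ minus the total number of acyclic components of $A$ and $A'$. Each such component has two leaves, and these lie in $T$. No vertex is a leaf of both sides, since $G$ has minimum degree at least three. Hence $\lambda(A)\ge|T|/2$.

If $|T|<2k$, then $G'-T$ is connected, so one side, say $A$, covers only vertices in $T$. Being dependent, $A$ has a component containing two cycles. By the girth of $G$, both are doubled special edges, and these are at distance less than $2k$, a contradiction. So $\lambda(A)\ge k$.
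\end{proof}

\begin{claim}
$M$ has no $U_{4,8}$-minor.
\end{claim}
\begin{proof}[Proof of claim]
By duality, suppose that $L/C\del D\cong U_{4,8}$. If $|C\cap Z_i|\ge b-2$, then contracting $b-2$ of these elements eliminates $W_i$, and turns the rest of $Z_i$ into vectors supported on $\{x_i,y_i\}$.

Suppose that $|C\cap Z_i|<b-2$. For each $z\in Z_i-C$, there is a linear functional on $W_i$ that vanishes on $C\cap Z_i$ and is nonzero on exactly three elements of $Z_i$, including $z$. Extended by zero, it vanishes on all elements outside $Z_i$. As $U_{4,8}$ has no cocircuit of size at most three, we must have $z\in D$. The elements of $C\cap Z_i$ are then coloops of $L\del D$, so may be deleted rather than contracted.

Thus $U_{4,8}$ is a minor of a matroid represented by vectors with at most two nonzero entries. This contradicts Lemma~\ref{frame}.
\end{proof}

The non-special edges span $\bR^{V(G)}$, so contracting them in $L$ leaves a direct sum of $k+1$ copies of $U_{b-2,b}$. These edges also form a graph with a $K_{(k+1)(b+1)}$-minor. That graph therefore has a minor with $k+1$ components, each consisting of $b$ parallel edges. So $L$ also has a direct sum of $k+1$ copies of $U_{2,b}$ as a minor. By duality, $M$ has both direct sums as minors, and Lemma~\ref{stack} completes the proof.
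\end{proof}

\end{document}
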